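\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dfree}{d_{\mathrm{free}}}

\title{Construction of Convolutional Codes attaining\\ the Griesmer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Heller and Griesmer bounds limit the free distance of an $(n,k,\delta)$ convolutional code over a given finite field. We prove that, for every finite field, every dimension $k$ and every sufficiently large degree $\delta$, the Griesmer bound is attained by a non-catastrophic code of every length $n\geq\delta(\ln\delta)^{10}$. This determines the largest possible free distance exactly for these parameters, and it shows that the Heller bound is attained for infinitely many lengths. The condition on $n$ is optimal up to the power of the logarithm: for some $c>0$, no code with $n\leq c\delta/(\ln\delta)^2$ attains the Griesmer bound.
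\end{abstract}

\section{Introduction}

The free distance is the main measure for the error-correcting capability of a convolutional code under maximum likelihood decoding. A basic problem is therefore to find the largest free distance of a code with length $n$, dimension $k$ and degree $\delta$ over a given field $\F$. The classical upper bounds come from regarding the codewords of bounded degree as a block code. Applying the Plotkin bound to this block code gives the bound of Heller \cite{heller} from 1968, and applying the Griesmer bound gives a slightly stronger bound, see \cite{jz,gs03}.

For block codes it is known that the Griesmer bound is the exact answer at low rates. Building on the codes of Solomon and Stiffler \cite{ss}, Baumert and McEliece \cite{bm} showed that it is attained for fixed dimension as soon as the distance is large enough. For convolutional codes much less is known. Codes attaining the bounds have been found by computer search for small degrees, also at very low rates, see e.g. \cite{larsen,hl,foo}. Further optimal codes include partial unit memory codes \cite{lauer}, the examples of Gluesing-Luerssen and Schmale \cite{gs03}, MDS convolutional codes \cite{justesen,rs} and certain doubly-cyclic codes \cite{gs04}. In the last two families the field has to grow with the memory. Random coding bounds \cite{costello} apply to large degrees over a fixed field, but only give asymptotic estimates. To our knowledge, for fixed $q$ and $k$ the optimal free distance was so far known only for finitely many degrees.

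In this paper, we prove a convolutional counterpart of the theorem of Baumert and McEliece. For all $q$ and $k$, all sufficiently large $\delta$ and all $n\geq\delta(\ln\delta)^{10}$, the largest free distance is equal to the Griesmer bound. The codes are time-invariant and non-catastrophic, and there is no divisibility condition on $n$ or $\delta$. We also show that the bound cannot be attained for $n\leq c\delta/(\ln\delta)^2$. Hence, it becomes sharp at length $\delta^{1+o(1)}$. Our construction is probabilistic, and we do not treat small degrees.

Our starting point is an idea that Lieb and Schaller \cite{ls}, extending \cite{alr}, used for column distances. They stack the coefficients of a generator matrix into one constant matrix and distribute its columns as in a punctured simplex code. The averaging argument behind the Plotkin bound then holds with equality. For the free distance, we distribute in this way not the columns themselves but their windows of length about $\log_q\delta$. This leads to two new difficulties. The windows of a column overlap, so a prescribed multiset of windows has to be decomposed into $n$ walks of equal length. Moreover, the windows only control short messages, and all longer messages have to be dealt with at the same time. We first solve both problems approximately with a random matrix and then correct this matrix to an exact solution, a general strategy that is familiar from design theory \cite{keevash}.

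Section \ref{sec:prelim} collects the necessary background. In Section \ref{sec:walks}, we translate generator matrices into walks in a graph. In Section \ref{sec:construction}, we obtain the optimal codes from an almost optimal matrix, which is constructed in Section \ref{sec:random}. In Section \ref{sec:length}, we show that the length cannot be much smaller and compare our codes with those of \cite{ls}. We end with some open problems in Section \ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We write $\theta=1-1/q$, $N_j=(q^j-1)/(q-1)$ and $a_+=\max(a,0)$. Intervals of positions $[a,b)$ consist of integers. For a vector $w$ we denote by $[w]$ its class under multiplication by non-zero scalars, and we call $[w]$ a \textbf{point} if $w\neq0$. We fix a non-trivial additive character $\chi$ of $\F$.

\subsection{Linear block codes}

For integers $\ell,d\geq0$ let $g_\ell(d)=\sum_{i=0}^{\ell-1}\lceil d/q^i\rceil$. Clearly,
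\begin{equation}\label{eq:g}
d\,(1-q^{-\ell})/\theta\ \leq\ g_\ell(d)\ \leq\ d\,(1-q^{-\ell})/\theta+\ell .
\end{equation}

\begin{theorem}\cite{griesmer,ss}\label{thm:griesmer}
A linear block code over $\F$ with dimension $\ell$ and minimum distance at least $d$ has length at least $g_\ell(d)$.
\end{theorem}

The codes of Solomon and Stiffler arise from several copies of a simplex code by deleting subspaces. We describe them by the multiplicities of their columns and recall the short proof.

\begin{lemma}\cite{ss,bm}\label{lem:ss}
Write $d=sq^{\ell-1}-\sum_{j=1}^{\ell-1}a_jq^{j-1}$ with $0\leq a_j<q$, and assume $s\geq q\ell$. Let $V_j\subset\F^\ell$ be a subspace of dimension $j$, and for $w\neq0$ set $f_0([w])=s-\sum_{j:\,w\in V_j}a_j\geq0$. Then
\[
\sum_{[w]:\,\langle x,w\rangle\neq0}f_0([w])\geq d\qquad\text{for all }x\in\F^\ell\setminus\{0\}.
\]
Moreover, for $0\leq h\leq\ell$,
\begin{equation}\label{eq:ss}
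sN_h-\sum_ja_jN_{(j-\ell+h)_+}=g_\ell(d)-g_{\ell-h}(d).
\end{equation}
In particular, the values of $f_0$ sum to $g_\ell(d)$.
\end{lemma}

\begin{proof}
A subspace of dimension $j$ has either $0$ or $q^{j-1}$ points outside a given hyperplane, and $\F^\ell$ has $q^{\ell-1}$. This gives the inequality. Equation \eqref{eq:ss} follows by summing $\lceil d/q^i\rceil=sq^{\ell-1-i}-\sum_{j>i}a_jq^{j-1-i}$ over $\ell-h\leq i<\ell$.
\end{proof}

\subsection{Convolutional codes}

For the following standard notions we refer to \cite{jz}.

\begin{definition}
An $(n,k,\delta)$ \textbf{convolutional code} $\mathcal C$ is the row module of a matrix $G(z)\in\F[z]^{k\times n}$ of rank $k$ whose $k\times k$ minors have maximal degree $\delta$. The generator matrix $G(z)$ is \textbf{minimal} if its row degrees sum to $\delta$. The code is \textbf{non-catastrophic} if $G(\zeta)$ has rank $k$ for all $\zeta\in\overline{\mathbb F}_q$. The \textbf{free distance} $\dfree(\mathcal C)$ is the minimum of $\sum_t\wt(v_t)$ over all non-zero codewords $\sum_tv_tz^t$.
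\end{definition}

Every code has a minimal generator matrix. A generator matrix is minimal if and only if the leading coefficient vectors of its rows are linearly independent.

We call an integer $\ell\geq1$ \textbf{admissible} if $k\mid\delta+\ell$, and then we set $T_\ell=(\delta+\ell)/k$. The \textbf{Griesmer bound} and the \textbf{Heller bound} are
\begin{align*}
D_q(n,k,\delta)&=\max\{d\in\mathbb Z_{\geq0}: g_\ell(d)\leq nT_\ell\text{ for all admissible }\ell\},\\
H_q(n,k,\delta)&=\min_{\ell\text{ admissible}}\left\lfloor\frac{\theta nT_\ell}{1-q^{-\ell}}\right\rfloor .
\end{align*}
In this form they do not depend on the individual row degrees.

\begin{theorem}\cite{heller,jz,gs03}\label{thm:upper}
Every $(n,k,\delta)$ convolutional code $\mathcal C$ over $\F$ satisfies $\dfree(\mathcal C)\leq D_q(n,k,\delta)\leq H_q(n,k,\delta)$.
\end{theorem}

\begin{proof}
Let $\nu_1,\dots,\nu_k$ be the row degrees of a minimal generator matrix. The codewords of degree less than $T_\ell$ form a block code of length $nT_\ell$ and dimension at least $\sum_i(T_\ell-\nu_i)_+\geq\ell$. Now apply Theorem \ref{thm:griesmer} and \eqref{eq:g}.
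\end{proof}

\subsection{A martingale inequality}

We use the Azuma--Hoeffding inequality in the following form.

\begin{theorem}\cite{mcdiarmid}\label{thm:azuma}
Let $\xi_1,\xi_2,\dots$ be a finite sequence of martingale differences with $|\xi_j|\leq b_j$, where $b_j$ is determined before step $j$. If $\sum_jb_j^2\leq V$ always holds, then $\Pr(\sum_j\xi_j\leq-h)\leq\exp(-h^2/(2V))$ for all $h>0$.
\end{theorem}

\section{Generator matrices as walks in a de Bruijn graph}\label{sec:walks}

In this section, we express the weights of codewords in terms of the stacked coefficient matrix. We assume $\delta\geq2k$ and set $M=\delta+k$.

Let $\Gamma\in\F^{M\times n}$ have rows $\Gamma_0,\dots,\Gamma_{M-1}$. We associate with it the matrix $G(z)$ whose $i$-th row, for $0\leq i<k$, is $\sum_{t\geq0,\ kt+i<M}\Gamma_{kt+i}z^t$. We regard each column $\gamma$ of $\Gamma$ as a sequence $(\gamma_p)_{p\in\mathbb Z}$ that vanishes outside $[0,M)$. Its restrictions to $[0,k)$ and $[\delta,M)$ are its \textbf{first block} and its \textbf{last block}, and $[k,\delta)$ is called the \textbf{interior}. Columns are always counted with multiplicity.

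\begin{definition}
A \textbf{window} is a non-empty interval $[a,b)$ with $a\equiv\delta$ and $b\equiv0\pmod k$. An \textbf{input} is a non-zero sequence $x\in\F^{\mathbb Z}$ with finite support. Its \textbf{span} is the length of the smallest window containing its support. The \textbf{output} of $x$ for a shift $t\in\mathbb Z$ and a column $\gamma$ is $\sum_px_p\gamma_{p+kt}$. We denote by $W_x(\Gamma)$ the number of pairs $(t,\gamma)$ with non-zero output.
\end{definition}

The length $\ell$ of a window is admissible. The windows of length $\ell$ are the intervals $[k\tau-\ell,k\tau)$, and such a window meets $[0,M)$ if and only if $1\leq\tau\leq T_\ell$. We call them $\ell$-windows, and we write $\gamma_I$ for the restriction of $\gamma$ to a window $I$.

\begin{lemma}\label{lem:code}
Assume that the first $k$ rows and the last $k$ rows of $\Gamma$ each have rank $k$, and that every $y\in\F^M$ with $y\Gamma=0$ vanishes on the interior. Then $G(z)$ generates a non-catastrophic $(n,k,\delta)$ convolutional code with free distance $\min_xW_x(\Gamma)$.
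\end{lemma}

\begin{proof}
The leading coefficient vectors of the rows of $G(z)$ are the last $k$ rows of $\Gamma$, and the row degrees sum to $M-k=\delta$. Hence, $G(z)$ is minimal and the degree is $\delta$. The matrix $G(0)$ has rank $k$ by assumption. Suppose that $vG(\zeta)=0$ with $v\neq0$ and $\zeta\neq0$ over $\overline{\mathbb F}_q$. Then $y_{kt+i}=v_i\zeta^t$ defines a vector in the left kernel of $\Gamma$ that does not vanish on $[k,2k)$. This is impossible, because the kernel is spanned by vectors over $\F$.

For a message $u(z)=\sum_s(u_{s,0},\dots,u_{s,k-1})z^s$ put $x_{i-ks}=u_{s,i}$. The coefficient of $z^t$ in $u(z)G(z)$ consists of the outputs of $x$ for the shift $t$, so this codeword has weight $W_x(\Gamma)$. Up to translation by a multiple of $k$, every input arises in this way.
\end{proof}

Next, we introduce a de Bruijn graph in which scalar multiples are identified.

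\begin{definition}
Let $R\geq2k$ be admissible. The directed graph $B_R$ has the vertices $[v]$, $v\in\F^{R-k}$, and the edges $[w]$, $w\in\F^R$, where $[w]$ leads from $[w_0,\dots,w_{R-k-1}]$ to $[w_k,\dots,w_{R-1}]$. We write $0$ for the zero vertex. Its only loop is the \textbf{zero edge}. An edge is \textbf{ordinary} if it is not incident with $0$. A \textbf{circulation} is a real function on the edges for which inflow and outflow agree at every vertex. The \textbf{mass} of a function on the edges is the sum of its values.
\end{definition}

A column $\gamma$ defines a walk of length $T_R$ from $0$ to $0$. Its edge at \textbf{time} $\tau$ is $[\gamma_I]$ with $I=[k\tau-R,k\tau)$. Conversely, every such walk comes from a column, since representatives of its edges can be scaled one after the other so that they agree on their overlaps.

Let $f_\Gamma(e)$ be the number of occurrences of the edge $e$ in the $n$ walks of $\Gamma$. Then $f_\Gamma$ is a circulation of mass $nT_R$. An input $x$ of span at most $R$ can be viewed as a non-zero vector in $\F^R$, and
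\begin{equation}\label{eq:short}
W_x(\Gamma)=\sum_{[w]:\,\langle x,w\rangle\neq0}f_\Gamma([w]).
\end{equation}

\begin{example}
Let $q=2$, $R=2$ and $G(z)=(1+z^2,\ 1+z+z^2,\ 1+z+z^2)$. The first column gives the walk $01,10,01,10$, and each of the other two gives $01,11,11,10$. Every non-zero edge occurs four times, so the edges form four copies of a simplex code. By \eqref{eq:short}, all inputs of span at most $2$ have weight $8=H_2(3,1,2)$.
\end{example}

\section{Construction of convolutional codes with optimal free distance}\label{sec:construction}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $k\geq1$ there exists $\delta_0$ such that the following holds. For all $\delta\geq\delta_0$ and all $n\geq\delta(\ln\delta)^{10}$ there is a non-catastrophic $(n,k,\delta)$ convolutional code $\mathcal C$ over $\F$ with
\[
\dfree(\mathcal C)=D_q(n,k,\delta).
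\]
\end{theorem}

From now on $q$ and $k$ are fixed, $Q=q^k$, and $\delta$ is sufficiently large. Implied constants depend only on $q$ and $k$. The same holds for the positive constants $c$, whose value may change from one statement to the next. The symbol $o(\cdot)$ refers to $\delta\to\infty$, uniformly in $n$. In this section and the next we assume $n\geq\delta(\ln\delta)^{10}$.

Let $R$ be the unique admissible integer for which
\[
\rho:=\frac{(Q-1)\delta}{kq^R}\qquad\text{satisfies}\qquad\frac23\leq\rho<\frac{2Q}3 .
\]
Then $q^R=\Theta(\delta)$, $R=\log_q\delta+O(1)$ and $n/\delta\geq cR^{10}$. We set $T=T_R$ and $\eta=(1-\rho)_+\leq1/3$. Let $d$ be the largest integer with
\begin{equation}\label{eq:defd}
g_R(d)\leq nT\qquad\text{and}\qquad g_{R-k}(d)\leq n(T-1).
\end{equation}
Then $d\geq D_q(n,k,\delta)$, so by Theorem \ref{thm:upper} it suffices to construct a code with free distance at least $d$. Since $g_\ell(d+1)\leq g_\ell(d)+\ell$, the maximality of $d$ gives
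\begin{equation}\label{eq:tight}
nT-R<\max\{g_R(d),\ g_{R-k}(d)+n\}\leq nT .
\end{equation}
Together with \eqref{eq:g} this implies
\begin{equation}\label{eq:d}
\theta nT-O(n)\ \leq\ d\ \leq\ \frac{\theta nT}{1-q^{-R}}=\theta n\left(T+\frac{\rho}{Q-1}+o(1)\right).
\end{equation}

\subsection{The prescribed edge multiplicities}

We first choose the circulation $f$ that we want to realize as $f_\Gamma$. It has to pass through $0$ at least $n$ times, which we arrange with the following operation. For non-zero $a,b\in\F^k$, a \textbf{cut} replaces one copy of the edge $[a,0^{R-2k},b]$ by the two edges $[a,0^{R-k}]$ and $[0^{R-k},b]$.

Let $\sigma$ be the average change caused by a cut. It takes the value $1/N_k$ on each non-zero edge incident with $0$, the value $-1/((Q-1)N_k)$ on each edge $[a,0^{R-2k},b]$, and the value zero elsewhere. Its mass is $1$. We define a function $f^*$ of mass $nT$ by letting it vanish on the zero edge and setting
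\[
f^*(e)=\frac{n(T-\eta)}{N_R}+n\eta\,\sigma(e)
\]
on all other edges.

\begin{lemma}\label{lem:target}
There is a circulation $f$ on $B_R$ with values in $\mathbb Z_{\geq0}$ and mass $nT$ that vanishes on the zero edge and has the following properties.
\begin{enumerate}
\item[(i)] $\sum_{[w]:\,\langle x,w\rangle\neq0}f([w])\geq d$ for all $x\in\F^R\setminus\{0\}$.
\item[(ii)] The flow through $0$ is at least $n$, and $f(e)\geq n/N_k-O(R)$ for every non-zero edge $e$ incident with $0$.
\item[(iii)] $\|f-f^*\|_1=O(n/R^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:ss} with $\ell=R$, where $s=\Theta(n)$. For $V_j$ we take the restrictions to $[0,R)$ of the sequences with period $j$. Shifting these sequences by $k$ permutes the points of $V_j$, and each point, seen as an edge, ends where its image starts. Hence, the points of $V_j$ form a union of closed walks. The same holds for the set of all points, by taking $j=R$. Therefore $f_0$ is a circulation, and it satisfies (i).

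The vectors in $V_j$ that start with $R-k$ zeros form a space of dimension $(j-R+k)_+$. By \eqref{eq:ss} and \eqref{eq:d}, the flow of $f_0$ through $0$ is
\[
P=g_R(d)-g_{R-k}(d)=\frac{d(Q-1)}{\theta q^R}+O(1)=\rho n+O(nR/\delta).
\]
Moreover, $f_0(e)=s-O(R)=P/N_k+O(R)$ for every non-zero edge $e$.

We perform $(n-P)_+=\eta n+O(nR/\delta)$ cuts, distributed as evenly as possible over the edges $[a,0^{R-2k},b]$. There are enough copies of these edges, because $\eta\leq1/3$ and $\rho\geq2/3$. A cut preserves circulations. It also preserves (i), since $(a,0^{R-2k},b)=(a,0^{R-k})+(0^{R-k},b)$. After the cuts (ii) holds, and the mass is the maximum in \eqref{eq:tight}. We obtain $f$ by adding fewer than $R$ copies of the loop $[1,\dots,1]$.

Since $\sum_ja_jN_j=O(\delta)$, the $\ell_1$-distance between $f$ and $s+n\eta\sigma$ on the non-zero edges is $O(\delta+nR/\delta)$. On these edges, $s+n\eta\sigma$ and $f^*$ differ by a constant. As $f$ and $f^*$ have the same mass, it follows that $\|f-f^*\|_1=O(\delta+nR/\delta)=O(n/R^4)$.
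\end{proof}

\subsection{From an almost optimal matrix to an optimal code}

The next theorem provides a matrix that has almost the right edge multiplicities and has some weight to spare on all other inputs. We prove it in Section \ref{sec:random}.

\begin{theorem}\label{thm:approx}
There is a matrix $\Gamma\in\F^{M\times n}$ with the following properties.
\begin{enumerate}
\item[(a)] $\|f_\Gamma-f^*\|_1=O(n/R^4)$.
\item[(b)] All first and last blocks are non-zero. Each point of $\F^k$ is represented by $n/N_k+O(\sqrt n)$ first blocks and by $n/N_k+O(\sqrt n)$ last blocks.
\item[(c)] At each time $\tau$ with $T/3\leq\tau\leq2T/3$, every ordinary edge occurs in at least $cn/\delta$ columns.
\item[(d)] For every input $x$ of span $\ell>R$ there is a set $\mathcal T_x$ of $O(\delta)$ shifts such that at least $d+cn\lambda/R$ pairs $(t,\gamma)$ with $t\in\mathcal T_x$ have non-zero output, where $\lambda=\min(\ell,M)$.
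\item[(e)] $\wt(y\Gamma)\geq cn$ for every $y\in\F^M$ that does not vanish on the interior.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f$ from Lemma \ref{lem:target} and $\Gamma$ from Theorem \ref{thm:approx}, so that $\|f_\Gamma-f\|_1=O(n/R^4)$. We modify $\Gamma$ until $f_\Gamma=f$. Note that changing one entry alters $O(R)$ edge occurrences.

\medskip\noindent\textbf{Step 1: The edges incident with $0$.}
The edges at times $1$ and $T$ are given by the first and last blocks. By (b) and Lemma \ref{lem:target}(ii), we can replace $O(\sqrt n)$ of these blocks by other non-zero blocks so that no edge $e$ occurs more than $f(e)$ times at times $1$ and $T$. We still have $\|f_\Gamma-f\|_1=O(n/R^4)$. The first and last blocks will not be changed again in this step. Since they are non-zero, a window that meets $[0,M)$ and on which a column vanishes is contained in $[0,M)$. If it has length at least $R-k$, then its middle position is in the interior.

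As long as the zero edge occurs, we change the middle entry of a corresponding window to $1$. This happens $O(n/R^4)$ times. Each change creates at most two occurrences of edges incident with $0$, since the new $1$ has to be among the first $k$ or the last $k$ entries of such an edge. Hence, the excess $\sum_e(f_\Gamma(e)-f(e))_+$, taken over the edges incident with $0$, is still $O(n/R^4)$.

As long as this excess is positive, an edge contributing to it occurs at a visit of a walk to $0$ other than its start or end. The column vanishes on a corresponding $(R-k)$-window $I$, and we change the middle entry of $I$ to $1$. This removes the visit and its two edges. It creates no edge incident with $0$. Indeed, such an edge would require a second vanishing $(R-k)$-window overlapping $I$, and then the zero edge would have occurred.

Altogether we have changed $O(n/R^4)$ entries. Now $\Delta=f-f_\Gamma$ is an integer circulation of mass zero with $\|\Delta\|_1=O(n/R^3)$. It vanishes on the zero edge and is negative only on ordinary edges.

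\medskip\noindent\textbf{Step 2: Writing $\Delta$ as a difference of closed walks.}
For every ordinary edge $e$ we take $|\Delta(e)|$ copies of $e$, with the sign of $\Delta(e)$. The edges entering $0$ and the edges leaving $0$, taken with multiplicities $\Delta$, can be paired into walks of length two, which get the sign $+1$. We call all these signed walks \textbf{links}. Their signed sum is $\Delta$, and their end vertices are non-zero.

Let $o=[1,\dots,1]$ be the all-one vertex. For every vertex $v\neq0$ we fix a representative and put $kR$ ones in front of it. This gives a walk $\mathrm{In}(v)$ of length $R$ from $o$ to $v$. Appending $kR$ ones instead gives a walk $\mathrm{Out}(v)$ from $v$ to $o$. Both walks avoid $0$. For a link $K$ from $v$ to $v'$, with length $m_K\in\{1,2\}$ and sign $\varepsilon_K$, consider the closed walks
\[
K'=\mathrm{In}(v)\,K\,\mathrm{Out}(v')\qquad\text{and}\qquad K''=\mathrm{In}(v)\,\mathrm{Out}(v)\,L^{m_K},
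\]
where $L$ is the all-one loop at $o$. They have the same length. Identifying walks with their edge multiplicities, we get
\begin{equation}\label{eq:links}
\sum_K\varepsilon_K(K'-K'')=\Delta+\sum_K\varepsilon_K\bigl(\mathrm{Out}(v')-\mathrm{Out}(v)\bigr)-\Bigl(\sum_K\varepsilon_Km_K\Bigr)L=\Delta,
\end{equation}
because $\Delta$ is a circulation of mass zero. We want to insert $K'$ and remove $K''$ if $\varepsilon_K=1$, and to do the opposite if $\varepsilon_K=-1$. In both cases only ordinary edges are removed.

\medskip\noindent\textbf{Step 3: Rerouting the walks.}
With $c$ as in (c), call a time spoiled if Step 1 altered more than $cn/(2\delta)$ edge occurrences at this time. There are $O(\delta/R^3)$ spoiled times. Hence, between $T/3$ and $2T/3$ there are $\Theta(\delta/R)$ disjoint intervals of $2R+2$ unspoiled times. We distribute the links evenly over these intervals, and we let $K'$ and $K''$ both start at the beginning of the interval assigned to $K$. At any one time, at most $O(n/(\delta R^2))+1\leq cn/(2\delta)$ edges have to be removed. By (c), we can therefore delete distinct occurrences of all these edges, at the required times, from the walks of $\Gamma$. In total, $O(n/R^2)$ occurrences are deleted.

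The deletions break the walks into pieces, and we regard each inserted edge as a further piece. The walks $K'$ and $K''$ start together and end together. So for every vertex $v$ and $1\leq\tau<T$, the number of pieces ending in $v$ with their edge at time $\tau$ equals the number of pieces starting from $v$ with their edge at time $\tau+1$. Matching these pieces gives $n$ walks of length $T$ from $0$ to $0$. We turn them into the columns of a matrix $\hat\Gamma$ by multiplying each piece, as a whole, by a suitable non-zero scalar. By \eqref{eq:links}, $f_{\hat\Gamma}=f$.

\medskip\noindent\textbf{Step 4: The resulting code.}
All but $O(n/R^2)$ of the original columns are still columns of $\hat\Gamma$. By (b) and (e), Lemma \ref{lem:code} applies to $\hat\Gamma$. For inputs of span at most $R$ we have $W_x(\hat\Gamma)\geq d$ by \eqref{eq:short} and Lemma \ref{lem:target}(i).

Let $x$ have span $\ell>R$, and let $I$ be the $\ell$-window containing its support. Among the pairs $(t,\gamma)$ counted in (d), we discard those for which $I+kt$ contains an entry of $\gamma$ changed in Step 1, or contains the $R$-window of an edge of $\gamma$ deleted in Step 3. Each change or deletion discards at most $\min(\ell,|\mathcal T_x|)=O(\lambda)$ pairs. For a remaining pair, the $R$-windows inside $I+kt$ that meet $[0,M)$ belong to a single piece. The column of $\hat\Gamma$ containing this piece agrees on $I+kt$ with a non-zero multiple of $\gamma$, so its output is non-zero. For fixed $t$, different columns $\gamma$ lead to different columns of $\hat\Gamma$, since their pieces occupy a common time. Therefore,
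\[
W_x(\hat\Gamma)\geq d+cn\lambda/R-O(n\lambda/R^2)\geq d .
\]
Hence, the code has free distance at least $d$. By Theorem \ref{thm:upper}, its free distance is $d=D_q(n,k,\delta)$.
\end{proof}

\begin{corollary}\label{cor:heller}
For the parameters of Theorem \ref{thm:main}, the largest free distance is
\[
\frac{\theta n}{k}\,(\delta+\log_q\delta)+O(n).
\]
It is at least $H_q(n,k,\delta)-R$, and it equals $H_q(n,k,\delta)$ if $Q(q^R-1)(q^{R-k}-1)$ divides $n$.
\end{corollary}

\begin{proof}
The largest free distance is $d$, so the first claim follows from \eqref{eq:d}. Let $h$ be the minimum of $\theta nT_\ell/(1-q^{-\ell})$ over $\ell\in\{R-k,R\}$. Then $\lfloor h\rfloor\geq H_q(n,k,\delta)$, and by \eqref{eq:g} the integer $\lfloor h\rfloor-R$ satisfies \eqref{eq:defd}. Under the divisibility condition, $h$ is a multiple of $q^{R-1}$. Then no rounding occurs in $g_R(h)$ and $g_{R-k}(h)$, so $h$ itself satisfies \eqref{eq:defd}.
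\end{proof}

\begin{remark}
Some condition on $\delta$ is needed in Theorem \ref{thm:main}. One has $D_2(n,1,1)=2n$ for all $n$, but the only binary $(n,1,1)$ code with this free distance is generated by $(1+z,\dots,1+z)$ and is catastrophic.
\end{remark}

\section{Construction of an almost optimal matrix}\label{sec:random}

In this section, we prove Theorem \ref{thm:approx}. A matrix with independent uniform entries is not sufficient, for two reasons. Its edge multiplicities fluctuate too much when $n$ is close to $\delta$. In addition, the zeros before and after each column make windows with long runs of zeros too frequent. We deal with these problems in the next two subsections.

\subsection{Balanced random matrices}

For $X\in\F^{M\times n}$, let $f'_X(e)$ count those occurrences of the edge $e$ that come from windows contained in the interior.

\begin{lemma}\label{lem:balanced}
There is a random matrix $X\in\F^{M\times n}$ with the following properties.
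\begin{enumerate}
\item[(i)] Starting from some initial information, $X$ can be revealed in steps so that each column is revealed in increasing order of positions. A step reveals at most $q$ entries. They lie in different columns, and their locations are known before the step. Each of them is uniformly distributed, conditionally on everything known before the step. There is a second such process in which each column is revealed in decreasing order.
\item[(ii)] The columns are divided into $\lfloor n/q^R\rfloor$ independent bundles. With at most one exception, each bundle consists of $q^R$ columns whose restrictions to any $R$-window in $[0,M)$ run through $\F^R$.
\item[(iii)] The function $f'_X$ always has $\ell_1$-distance $O(\delta R)$ from a fixed non-random function.
\end{enumerate}
In particular, by (i), each column of $X$ is uniformly distributed in $\F^M$.
\end{lemma}

\begin{proof}
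All bundles but one get $q^R$ columns, and the remaining one gets the rest. It suffices to construct one bundle with $n'$ columns, where $q^R\leq n'<2q^R$. Set $M'=k\lceil M/k\rceil$ and $\Lambda=k\lceil n'M'/(kq^R)\rceil\geq M'$.

We choose uniformly at random a list of $q^R$ sequences indexed by $[-R,\Lambda+R)$, called tracks, subject to the condition that their restrictions to any $R$ consecutive indices are pairwise different. Suppose that the entries with index less than $p$ are known, where $p\geq0$. Their last $R-1$ known entries divide the tracks into groups of size $q$. The entries with index $p$ satisfy the condition if and only if they form a bijection from each group to $\F$. The number of possibilities does not depend on the past, so these bijections are independent and uniform. We take the entries with negative index as initial information and reveal one bijection in each step. By symmetry, the tracks can also be revealed backwards.

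We now form columns by the wrap-around rule from scheduling \cite{mcnaughton}. We concatenate the parts $[0,\Lambda)$ of all tracks, cut off $n'$ consecutive segments of length $M'$, and discard the remaining fewer than $kq^R$ entries. A segment either lies in one track, or it consists of the end of one track and the beginning of the next. In the second case we interchange its two parts. Since $M'\leq\Lambda$, the track indices now increase strictly along every segment. The first $M$ entries of each segment form a column. This proves (i). If $n'=q^R$, then each segment is the part $[0,\Lambda)$ of one track, which proves (ii).

The $R$-windows in $[0,\Lambda)$, taken over all tracks, contain every vector of $\F^R$ equally often. All cuts are at multiples of $k$. Hence, these windows correspond bijectively to the interior $R$-windows of the columns, apart from $O(R)$ windows per segment or track and $O(q^R)$ windows in the discarded part. This gives an error $O(q^RR)=O(\delta R)$ for the exceptional bundle. By (ii), the contribution of the other bundles to $f'_X$ is not random. This proves (iii).
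\end{proof}

\subsection{Removing long runs of zeros}

The zeros before and after a column act like one additional long run of zeros. To compensate, we remove on average one long run from each column.

For $i\geq-2$, a \textbf{gap of type $i$} is a vector $(a,0^{R+ik},b)$ with non-zero $a,b\in\F^k$. We set
\[
\alpha_i=\frac\delta k\left(1-\frac1Q\right)^2q^{-R-ik}=\rho(Q-1)Q^{-i-2},
\]
which is roughly the expected number of gaps of type $i$ in a column of $X$. Furthermore, we set
\[
\beta_{-2}=\eta,\qquad\beta_{-1}=\alpha_{-1}-(\rho-1)_+,\qquad\beta_i=\alpha_i\quad(i\geq0).
\]
The choice of $\rho$ implies $0\leq\beta_i\leq\alpha_i$ and $\beta_{-2}\leq\alpha_{-2}/2$. Summing geometric series gives
\begin{equation}\label{eq:beta}
\sum_{i\geq-2}\beta_i=1,\qquad\sum_{i\geq-2}(i+1)\beta_i=\frac{\rho}{Q-1}-\eta .
\end{equation}

For $-2\leq i\leq R$, a \textbf{site of type $i$} is a window of length $R+(i+2)k$ contained in $[2R^2,\delta-2R^2)$. We obtain the random matrix $\Gamma$ from the matrix $X$ of Lemma \ref{lem:balanced} by treating every column as follows. All new random choices are independent of each other and of $X$.
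\begin{enumerate}
\item Replace the first and the last block by uniformly chosen non-zero vectors. Call the result $\gamma^\circ$.
\item Mark each site of type $i$ with probability $\beta_i/\alpha_i$. Call a site $J$ \textbf{active} if it is marked and $\gamma^\circ_J$ is a gap.
\item Choose $Y\in\F^M$ uniformly. Set $\gamma_p=Y_p$ if $p$ lies in an active site, and $\gamma_p=\gamma^\circ_p$ otherwise.
\end{enumerate}
A site of type $i$ is active with probability $k\beta_i/\delta$. Hence, a column has at most one active site on average, and a given position lies in an active site with probability $O(R/\delta)$.

We now compute the expected window statistics of $\gamma$. Let $\ell=R+mk\leq R^2$ with $m\geq0$, and let $\varphi:\F^\ell\to[-1,1]$ satisfy $\varphi(0)=0$. We denote the mean of $\varphi$ on $\F^\ell$ by $\bar\varphi$, and we set $\varphi[\gamma]=\sum_I\varphi(\gamma_I)$, where $I$ runs through all $\ell$-windows. Let $U^{(i)}\in\F^{\mathbb Z}$ have independent uniform entries, conditioned on having a gap of type $i$ on a fixed window $J$. Define
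\[
A_i=\sum_I\bigl(\E\varphi(U^{(i)}_I)-\bar\varphi\bigr).
\]
Only the windows meeting $J$ contribute, so $A_i=O(R^2+i)$.

\begin{lemma}\label{lem:mean}
With this notation,
\begin{align}
\E\varphi[\gamma]&=\E\varphi[\gamma^\circ]-\sum_{i\geq-2}\beta_iA_i+O(R^6/\delta),\label{eq:first}\\
A_i&=\E\varphi[\gamma^\circ]-(T+i+1)\bar\varphi\qquad\text{for }i\geq m-1.\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
For a site $J$, let $\gamma^J$ be obtained from $\gamma^\circ$ by replacing its entries on $J$ by those of $Y$. Let $r_I$ be the number of active sites meeting an $\ell$-window $I$. If $r_I\leq1$, then
\begin{equation}\label{eq:expand}
\varphi(\gamma_I)-\varphi(\gamma^\circ_I)=\sum_{J\text{ active}}\bigl(\varphi(\gamma^J_I)-\varphi(\gamma^\circ_I)\bigr).
\end{equation}
In general, the two sides differ by at most $3r_I(r_I-1)$.

If two different sites both carry gaps, then their zero parts $0^{R+ik}$ are disjoint. Otherwise, since these parts are different windows, one of them would contain a non-zero block $a$ or $b$ of the other gap. So two given sites are both active with probability $O(q^{-2R})=O(\delta^{-2})$. Only $O(R^3)$ sites meet $I$. Hence, the expected error in \eqref{eq:expand}, summed over all $I$, is $O(R^6/\delta)$.

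Every $\ell$-window meeting a site $J$ of type $i$ lies in the interior. Given that $J$ is active, $\gamma^J$ is uniform on the interior, while $\gamma^\circ$ is distributed there like $U^{(i)}$. So the expected contribution of $J$ to the right-hand side of \eqref{eq:expand}, summed over $I$, is $-(k\beta_i/\delta)A_i$. There are $\delta/k-O(R^2)$ sites of each type $i\leq R$, and $\sum_{i>R}\beta_i|A_i|=O(R^2/\delta)$. This proves \eqref{eq:first}.

For $i\geq m-1$, no $\ell$-window meets both blocks $a$ and $b$ of the gap of $U^{(i)}$. The windows meeting $a$ have the same distributions as the windows of $\gamma^\circ$ meeting its last block. The windows meeting $b$ correspond in the same way to those meeting the first block. All other windows of $\gamma^\circ$ that meet $[0,M)$ are uniform. Hence, the windows meeting $a$ or $b$ contribute $\E\varphi[\gamma^\circ]-(T+m)\bar\varphi$ to $A_i$. Each of the $i-m+1$ windows inside the zero part contributes $-\bar\varphi$. This proves \eqref{eq:A}.
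\end{proof}

\begin{lemma}\label{lem:expect}
One has $\|\E f_\Gamma-f^*\|_1=O(nR^6/\delta)$. Moreover, every input $x$ of span $R+mk\leq R^2$ with $m\geq1$ satisfies
\[
\E W_x(\Gamma)\geq d+\theta n\left(m-\tfrac23-o(1)\right).
\]
\end{lemma}

\begin{proof}
First let $\ell=R$, and let $\varphi$ be constant on each class $[w]$. We compare $A_{-2}$ with $A_{-1}$. The windows that meet the gap without being contained in it contribute the same amount in both cases. For type $-2$, the only window inside the gap has content $(a,0^{R-2k},b)$. For type $-1$ there are two, with contents $(a,0^{R-k})$ and $(0^{R-k},b)$. Thus,
\[
A_{-2}=A_{-1}+\bar\varphi-\sum_e\sigma(e)\varphi(e).
\]
With Lemma \ref{lem:mean} and \eqref{eq:beta} we obtain
\[
\E\varphi[\gamma]=\left(T-\eta+\frac\rho{Q-1}\right)\bar\varphi+\eta\sum_e\sigma(e)\varphi(e)+O(R^6/\delta).
\]
Now $\bar\varphi=(1-q^{-R})N_R^{-1}\sum_e\varphi(e)$ and $Tq^{-R}=\rho/(Q-1)+O(R/\delta)$. Therefore,
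\[
\sum_e\E f_\Gamma(e)\varphi(e)=n\,\E\varphi[\gamma]=\sum_ef^*(e)\varphi(e)+O(nR^6/\delta).
\]
Choosing for $\varphi$ the sign of $\E f_\Gamma-f^*$ on the non-zero edges bounds the $\ell_1$-distance on these edges. The bound for the zero edge follows because both functions have mass $nT$.

For the second claim, view $x$ as a vector of length $\ell=R+mk$. Neither its first $k$ entries nor its last $k$ entries are all zero. Let $\varphi(w)=1$ if $\langle x,w\rangle\neq0$ and $\varphi(w)=0$ otherwise, so that $\bar\varphi=\theta$. Since the distribution of $U^{(i)}$ is invariant under non-zero scalars,
\[
\E\varphi(U^{(i)}_I)-\theta=-\theta\,\E\chi(\langle x,U^{(i)}_I\rangle).
\]
If $I$ is not contained in the gap, then its first $k$ or its last $k$ positions lie outside the gap, and the right-hand side vanishes. A non-trivial character of $\F^k$ has mean $-1/(Q-1)$ on the non-zero vectors. Counting the windows inside the gap, we get $A_i=0$ for $i<m-2$ and
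\[
A_{m-2}=-\frac{\theta}{(Q-1)^2},\qquad A_{m-1+j}=-\theta\left(j-\frac2{Q-1}\right)\quad(j\geq0).
\]
It follows that
\[
\sum_{i\geq-2}\alpha_iA_i=-\theta\alpha_{m-1}\left(\frac{Q}{(Q-1)^2}+\sum_{j\geq0}Q^{-j}\Bigl(j-\frac2{Q-1}\Bigr)\right)=0 .
\]
Since $A_{-2}=0$ and $A_{-1}\in\{0,-\theta/(Q-1)^2\}$, we conclude that
\[
\sum_i\beta_iA_i=-(\rho-1)_+A_{-1}\leq\frac{\theta}{Q-1}.
\]
Equation \eqref{eq:A} with $i=m-1$ gives $\E\varphi[\gamma^\circ]=\theta(T+m+2/(Q-1))$. Hence, by \eqref{eq:first},
\[
\E W_x(\Gamma)\geq\theta n\left(T+m+\frac1{Q-1}-o(1)\right).
\]
The claim follows from \eqref{eq:d}, because $(\rho-1)/(Q-1)\leq2/3$.
\end{proof}

\subsection{Concentration of the weights}

We need two concentration estimates. The first one is for sums of local functions. To position $p$ of a column we attach the following variables: the entries of $X$ and $Y$ at $p$, the marks of the sites starting at $p$, and, for $p=0$ and $p=M-1$, the new first and last block, respectively. Then $\gamma_p$ depends only on the variables at positions within distance $O(R)$ of $p$.

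\begin{lemma}\label{lem:local}
Let $F=\sum_iF_i$, where each $F_i\in[-1,1]$ is a function of the variables at a set of positions of one column. Assume that each position of each column belongs to at most $r$ of these sets. Then, for $h>0$,
\[
\Var F\leq qr\sum_i\Var F_i\qquad\text{and}\qquad\Pr(F\leq\E F-h)\leq\exp\left(-\frac{ch^2}{n\delta r^2}\right).
\]
\end{lemma}

\begin{proof}
We reveal $X$ as in Lemma \ref{lem:balanced}(i), and with each entry we reveal the other variables at its position. At every stage, the variables at the unrevealed positions of any single column have their original joint distribution. So the conditional expectation of $F_i$ starts at $\E F_i$, and its increment $\xi_{ij}$ in step $j$ is zero unless this step reveals one of its positions. In each step this happens for at most $qr$ indices $i$. Orthogonality of martingale differences and the Cauchy--Schwarz inequality give
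\[
\Var F=\sum_j\E\Bigl(\sum_i\xi_{ij}\Bigr)^2\leq qr\sum_{i,j}\E\xi_{ij}^2=qr\sum_i\Var F_i .
\]
At most $nM$ steps reveal an entry, and in these steps $|\sum_i\xi_{ij}|\leq2qr$. The second claim follows from Theorem \ref{thm:azuma}.
\end{proof}

The second estimate is for linear forms of arbitrary length. Let $Z_p$ be the number of columns in which position $p$ lies in an active site.

\begin{lemma}\label{lem:long}
Let $y_1,\dots,y_m\in\F^M$ be vectors that do not vanish on the interior, and let $p_j$ be the last interior position at which $y_j$ is non-zero. If $p_1,\dots,p_m$ are distinct and $h>0$, then
\[
\sum_{j=1}^m\wt(y_j\Gamma)\geq\theta nm-h-\sum_{j=1}^mZ_{p_j}
\]
with probability at least $1-\exp(-h^2/(2qnm))$. The same holds with ``first'' in place of ``last''.
\end{lemma}

\begin{proof}
We condition on all random choices made in the passage from $X$ to $\Gamma$. For a column and an index $j$, let $\gamma^{(j)}$ be obtained from $\gamma^\circ$ by using $Y$ only on the active sites contained in $[0,p_j)$. If $p_j$ lies in no active site, then $\gamma^{(j)}$ and $\gamma$ agree up to position $p_j$ and on the last block. In this case $\langle y_j,\gamma^{(j)}\rangle=\langle y_j,\gamma\rangle$. Hence, replacing $\gamma$ by $\gamma^{(j)}$ changes the number of non-zero values by at most $\sum_jZ_{p_j}$.

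The value $\langle y_j,\gamma^{(j)}\rangle$ is a non-zero multiple of the entry of $X$ at $p_j$, plus a function of the earlier entries in the same column. When this entry is revealed, the value is therefore non-zero with conditional probability $\theta$. Each step decides a number $b\leq q$ of the $nm$ values, and $b$ is known in advance. Thus, Theorem \ref{thm:azuma} applies with $V=qnm$. For the last statement we reveal the columns in decreasing order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We show that, for suitable constants, each of (a), (b) and (d) fails with probability at most $1/10+o(1)$, and each of (c) and (e) fails with probability $o(1)$.

(a) For an edge $e$, a column and an $R$-window $I$ meeting $[0,M)$, consider the contribution of $I$ to $f_\Gamma(e)-f'_X(e)$. It lies in $[-1,1]$. It is zero unless $I$ meets an active site or is not contained in the interior, and even then it is non-zero for at most two edges $e$. The expected number of such windows is $O(R)$ per column. Lemma \ref{lem:local} with $r=O(R)$ gives
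\[
\sum_e\Var\bigl(f_\Gamma(e)-f'_X(e)\bigr)=O(nR^2).
\]
There are $O(\delta)$ edges. By the Cauchy--Schwarz inequality and Lemma \ref{lem:balanced}(iii),
\[
\E\|f_\Gamma-\E f_\Gamma\|_1=O(R\sqrt{n\delta}+\delta R)=O(n/R^4).
\]
Now (a) follows from Markov's inequality and Lemma \ref{lem:expect}.

(b) The blocks are independent and uniform among the non-zero vectors, so Chebyshev's inequality applies.

(c) Let $[w]$ be an ordinary edge, and let $I$ be the window at time $\tau$. Condition on the event that a given column of $X$ equals $w$ on $I$. With probability $\theta^{2k}$, the $k$ entries on either side of $I$ are all non-zero. In this case, the zero part of a gap on any site meeting $I$ is contained in $I$. Since $w$ neither starts nor ends with $R-k$ zeros, such a site has type $-2$ and is equal to $I$. It is unmarked with probability at least $1/2$. So $\gamma_I=w$ with conditional probability at least $\theta^{2k}/2$.

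In every non-exceptional bundle, exactly one column of $X$ equals $w$ on $I$. Summing over its columns, we see that the bundle contains a column with $\gamma_I=w$ with probability at least $\theta^{2k}/2$. There are $\Theta(n/\delta)$ such bundles, and they are independent. By Theorem \ref{thm:azuma}, (c) fails for the pair $(\tau,[w])$ with probability at most $\exp(-cR^{10})$. There are only $O(\delta^2)$ pairs.

(d) First let $\ell=R+mk\leq R^2$. We take for $\mathcal T_x$ the $T+m$ shifts for which the $\ell$-window of $x$ meets $[0,M)$. By Lemma \ref{lem:expect} and Lemma \ref{lem:local}, with $r=O(R^2)$ and $h=\theta n/8$, we have $W_x(\Gamma)\geq d+\theta nm/5$ except with probability at most $\exp(-cR^6)$. Up to translation by multiples of $k$, there are at most $R^2q^{R^2}$ such inputs. Since $m\geq\ell/(R+k)$, this settles all of them.

Now let $\ell>R^2$, so that $R^2<\lambda\leq M$. Let $p'$ and $p''$ be the first and the last position in the support of $x$. Then $p''-p'>\ell-2k$. Hence, the sets
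\[
\mathcal T'=\{t:\ p'+kt\in[\delta-\lambda+2k,\delta)\},\qquad\mathcal T''=\{t:\ p''+kt\in[k,\delta)\}
\]
are disjoint. Their union $\mathcal T_x$ has size $O(\delta)$ and at least $(\delta+\lambda)/k-5$. The outputs for the shift $t$ form the vector $y_t\Gamma$, where $y_t=(x_{p-kt})_{0\leq p<M}$. For $t\in\mathcal T'$, the first non-zero positions of the $y_t$ are distinct and lie in the interior. For $t\in\mathcal T''$, the same is true of the last non-zero positions.

We apply Lemma \ref{lem:long} to each of these two families with $h=\theta n\lambda/(4k)$. The failure probability is at most $\exp(-c\lambda^2n/\delta)$. For given $\lambda$, the first family is determined by $p'\bmod k$ and the $\lambda$ entries of $x$ starting at $p'$. The second is determined by $p''\bmod k$ and the $\lambda$ entries ending at $p''$. So the total failure probability is at most
\[
\sum_{R^2<\lambda\leq M}2kq^\lambda\exp(-c\lambda^2n/\delta)=o(1).
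\]
By Markov's inequality, $\sum_pZ_p=O(nR)$ with probability at least $9/10$. In this case, the number of non-zero outputs with $t\in\mathcal T_x$ is at least
\[
\frac{\theta n\delta}k+\frac{\theta n\lambda}{2k}-O(nR).
\]
By \eqref{eq:d} we have $d\leq\theta n\delta/k+O(nR)$. As $\lambda>R^2$, the number above is at least $d+cn\lambda$.

(e) We have $\E Z_p=O(nR/\delta)$, and Lemma \ref{lem:local} with $r=1$ gives $\Var Z_p=O(nR/\delta)$. By Chebyshev's inequality, $Z_p\leq\theta n/4$ holds for all $p$ with probability $1-O(R/n)$. We apply Lemma \ref{lem:long} with $m=1$ and $h=\theta n/2$ to each of the fewer than $q^M$ vectors $y$. Since $q^M\exp(-cn)=o(1)$, with probability $1-o(1)$ all of them satisfy $\wt(y\Gamma)\geq\theta n/4$.

Hence, all five properties hold simultaneously with positive probability.
\end{proof}

\section{The necessary length and comparison with other constructions}\label{sec:length}

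In this section, we show that the condition on $n$ in Theorem \ref{thm:main} is close to optimal. We then compare our codes with codes that have optimal column distances.

\subsection{Short codes do not attain the Griesmer bound}

The following proof uses a standard polynomial argument for block codes just outside the Plotkin range, cf. \cite[Chapter 17]{ms}.

\begin{theorem}\label{thm:lower}
For all $q$ and $k$ there is $c>0$ such that, for sufficiently large $\delta$ and $k\leq n\leq c\delta/(\ln\delta)^2$, every $(n,k,\delta)$ convolutional code $\mathcal C$ over $\F$ satisfies
\[
\dfree(\mathcal C)<\lfloor\theta n\delta/k\rfloor\leq D_q(n,k,\delta).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:g}, $g_\ell(\lfloor\theta n\delta/k\rfloor)\leq n\delta/k+\ell\leq nT_\ell$ for all admissible $\ell$. This is the second inequality.

Suppose that $\dfree(\mathcal C)\geq\theta n\delta/k-1$ and $n\leq\delta/2$. Let $\ell$ be the smallest admissible integer with $q^\ell\geq\delta^7$. As in the proof of Theorem \ref{thm:upper}, $\mathcal C$ contains a block code of dimension $\ell$ and length $N=nT_\ell\leq\delta^2$. For a uniformly chosen codeword $v$ of this block code, set
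\[
\xi=\theta N-\wt(v)=\frac1q\sum_{i=1}^N\sum_{a\neq0}\chi(av_i).
\]
Every character of the code has mean $0$ or $1$. Expanding the powers of $\xi$ therefore gives $\E\xi^3\geq0$ and $\E\xi^2\geq N/q^2$. For $v\neq0$ we have $\xi\leq b:=\theta n\ell/k+1$, and hence
\[
\xi^3+3b\xi^2-4b^3=(\xi-b)(\xi+2b)^2\leq0 .
\]
For $v=0$ this expression is at most $4N^3$, as $b\leq N$. Taking expectations yields
\[
3bN/q^2-4b^3\leq4N^3q^{-\ell}\leq4/\delta .
\]
Since $b\geq1$, we obtain $N=O(b^2)$. Thus $n\delta=O(n^2(\ln\delta)^2)$, which is impossible if $c$ is small enough.
\end{proof}

\subsection{Comparison of constructions}

The following table lists the free distances for $k=1$. The first two rows are taken from \cite{ls}, and the last row is Corollary \ref{cor:heller}.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
 & $n$ & $\dfree/n$\\ \hline
Construction 1 of \cite{ls} & $q^\delta$ & $\theta\delta+1$\\ \hline
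Construction 3 of \cite{ls} & $N_{\delta+1}$ & $\theta(\delta+1)/(1-q^{-\delta-1})$\\ \hline
Theorem \ref{thm:main} & any $n\geq\delta(\ln\delta)^{10}$ & $\theta(\delta+\log_q\delta)+O(1)$
\end{tabular}
\end{center}

It is shown in \cite{ls} that every $(q^\delta,1,\delta)$ code with optimal column distances is monomially equivalent to the code in the first row. Consequently, for large $\delta$ no code with these parameters has both optimal column distances and optimal free distance. Optimizing the column distances costs $\theta n\log_q\delta+O(n)$ in free distance.

\section{Conclusion and open problems}\label{sec:conclusion}

We determined the largest free distance of $(n,k,\delta)$ convolutional codes over an arbitrary finite field for all $\delta\geq\delta_0(q,k)$ and $n\geq\delta(\ln\delta)^{10}$. It is given by the Griesmer bound, and the length from which on this holds is known up to a power of $\ln\delta$. Finding the correct power remains open. We did not compute $\delta_0$, and we do not know for which small degrees the Griesmer bound is attained at all large lengths. It would also be desirable to have an algebraic construction of such codes.

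\begin{thebibliography}{99}

\bibitem{alr} Z.~Abreu, J.~Lieb, and J.~Rosenthal. Binary convolutional codes with optimal column distances. In \emph{IEEE International Symposium on Information Theory (ISIT)}, 2023.

\bibitem{bm} L.~D. Baumert and R.~J. McEliece. A note on the Griesmer bound. \emph{IEEE Trans. Inform. Theory}, 19:134--135, 1973.

\bibitem{costello} D.~J. Costello, Jr. Free distance bounds for convolutional codes. \emph{IEEE Trans. Inform. Theory}, 20:356--365, 1974.

\bibitem{foo} P.~Frenger, P.~Orten, and T.~Ottosson. Code-spread CDMA using maximum free distance low-rate convolutional codes. \emph{IEEE Trans. Commun.}, 48:135--144, 2000.

\bibitem{gs03} H.~Gluesing-Luerssen and W.~Schmale. Distance bounds for convolutional codes and some optimal codes. arXiv:math/0305135, 2003.

\bibitem{gs04} H.~Gluesing-Luerssen and W.~Schmale. On doubly-cyclic convolutional codes. arXiv:math/0410317, 2004.

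\bibitem{griesmer} J.~H. Griesmer. A bound for error-correcting codes. \emph{IBM J. Res. Develop.}, 4:532--542, 1960.

\bibitem{hl} D.~Haccoun and S.~Lefran\c{c}ois. New very low rate nested convolutional codes. Technical Report EPM-RT-95-15, \'Ecole Polytechnique de Montr\'eal, 1995.

\bibitem{heller} J.~A. Heller. Short constraint length convolutional codes. \emph{Jet Propulsion Laboratory Space Programs Summary} 37-54, vol.~III, 1968.

\bibitem{jz} R.~Johannesson and K.~Sh. Zigangirov. \emph{Fundamentals of Convolutional Coding}. IEEE Press, 1999.

\bibitem{justesen} J.~Justesen. An algebraic construction of rate $1/\nu$ convolutional codes. \emph{IEEE Trans. Inform. Theory}, 21:577--580, 1975.

\bibitem{keevash} P.~Keevash. The existence of designs. arXiv:1401.3665, 2014.

\bibitem{larsen} K.~J. Larsen. Short convolutional codes with maximal free distance for rates 1/2, 1/3, and 1/4. \emph{IEEE Trans. Inform. Theory}, 19:371--372, 1973.

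\bibitem{lauer} G.~S. Lauer. Some optimal partial-unit-memory codes. \emph{IEEE Trans. Inform. Theory}, 25:240--243, 1979.

\bibitem{ls} J.~Lieb and M.~Schaller. Construction and decoding of convolutional codes with optimal column distances. arXiv:2601.20825, 2026.

\bibitem{ms} F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{mcdiarmid} C.~McDiarmid. Concentration. In \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, pages 195--248. Springer, 1998.

\bibitem{mcnaughton} R.~McNaughton. Scheduling with deadlines and loss functions. \emph{Management Science}, 6:1--12, 1959.

\bibitem{rs} J.~Rosenthal and R.~Smarandache. Maximum distance separable convolutional codes. \emph{Appl. Algebra Engrg. Comm. Comput.}, 10:15--32, 1999.

\bibitem{ss} G.~Solomon and J.~J. Stiffler. Algebraically punctured cyclic codes. \emph{Information and Control}, 8:170--179, 1965.

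\end{thebibliography}

\end{document}
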